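\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title{Holonomic $3$--functions for number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every integer of a number field, abelian or not, is the
first coefficient of a holonomic $3$--function over that field, in the
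sense of Schwarz, Vologodsky and Walcher.
\end{abstract}

\section{Introduction}

We construct solutions of linear differential equations whose Taylor
coefficients give the Frobenius automorphisms of a prescribed number field
modulo $p^3$, for all unramified primes $p$ at once. The construction uses
the $\Gamma$--series which solve polynomial equations (see \cite{GZK},
\cite{Sturmfels}) and some polynomials in the Euler operators.

Let $K$ be a number field with discriminant $D$. A series
$\sum_{n\geq 1}a_nt^n/n^s$ with $a_n\in\cO_K[1/D]$ is called an
{\em $s$--function} \cite{SVW} if
\begin{equation}\label{intro}
a_{mp^r}\equiv \Frob_p(a_{mp^{r-1}}) \pmod{p^{sr}}
\end{equation}
for all $m,r\geq 1$ and all primes $p\nmid D$. These congruences express
the integrality of instanton numbers for $s=3$ \cite{KSV}. For $s=2$ they
express that of open string invariants, where proper extensions of $\QQ$
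occur \cite{Walcher}.

For any $\alpha\in\cO_K$ the series $-\log(1-\alpha t)$ is a
$1$--function with $a_1=\alpha$. A.~Schwarz, V.~Vologodsky and J.~Walcher
ask in \cite[Sec. 1.2]{SVW} for an analogue modulo higher powers of $p$.
Formal solutions are easy to obtain, one coefficient after another, and
the problem is to find one with good analytic properties. They solve it
for abelian fields by means of roots of unity \cite[Th. 12]{SVW}. They
also attach $2$--functions to algebraic cycles on Calabi--Yau threefolds,
but there the field is imposed by the geometry. L.~F.~M\"uller
\cite{Muller1} proved that if $s\geq 2$ and $\sum a_nt^n$ is rational then
the $a_n$ lie in a cyclotomic field, so the abelian solution has no direct
extension. The framings of such series, whose congruences for $s=3$ are
studied in \cite{Muller2}, also have cyclotomic coefficients.

In this paper we solve the problem for $s=2$ and $s=3$, for every $K$ and
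every $\alpha$, in the class of holonomic functions (Theorem \ref{main}).
Our series $\sum a_nt^n$ are even diagonals of rational functions, and no
unramified prime is excluded. We know of no earlier holonomic
$3$--function whose coefficients generate a non-abelian field. We do not
claim that our series are algebraic, and we do not treat $s\geq 4$.

The method can already be seen on the cubic field of discriminant $-23$,
whose Galois closure has group $S_3$. This field is $K=\QQ(u)$ with
$23u^3+3u+1=0$. The series
$$U(z)=\sum_{k\geq 0}\binom{3k}{k}z^k$$
satisfies $(4-27z)U^3-3U-1=0$, and at $z=1$ this is the equation of $u$.
It also satisfies $3zU'=U(U-1)(2U+1)$. So for each $n\geq 1$ there is a
polynomial $Q_n\in\QQ[X]$ such that
\begin{equation}\label{example}
Q_n(U(z))=\sum_{k\geq 0}\binom{n+k-1}{n-1}^3\binom{3k}{k}z^k .
\end{equation}
Take a prime $p\geq 5$ and replace $n$ by $pn$. The terms with $p\nmid k$
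become divisible by $p^3$, and the other ones are controlled by
Jacobsthal's congruence. This gives
$$Q_{pn}(U(z))\equiv Q_n(U(z^p))\pmod{p^3}.$$
We cannot put $z=1$ in the series (\ref{example}), which diverges there.
But the last congruence is one between algebraic functions, and it extends
to the whole curve on which they live. The value $z=1$ is fixed by
$z\mapsto z^p$, and the induced map on the points above it is the
Frobenius of $K$. Hence $a_n=Q_n(u)$ satisfies
$a_{pn}\equiv\Frob_p(a_n)$ modulo $p^3$ if $p\neq 23$ (see Proposition
\ref{trinomial} for the complete statement).

Section 2 collects the definitions and the known facts about
$s$--functions and diagonals that we need. Section 3 has three
Subsections. The first one proves a congruence for power series and the
principle which carries it from $z=0$ to $z=1$. The second one applies
them to trinomials and the third one to an arbitrary number field. As a
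consequence we obtain holonomic bases for the modules of $2$--functions
and of $3$--functions.

Two classical ideas enter the proof. Separating the terms of a binomial
sum according to the divisibility of the index by $p$ is the usual way to
prove supercongruences for Ap\'ery-like numbers (see \cite{Gessel1},
\cite{Coster}, \cite{Straub} and \cite{OSS}). The continuation of a
Frobenius relation from a power series expansion to a Teichm\"uller point
goes back to B.~Dwork \cite{Dwork}. It is also used in \cite{GSWZ} to pass
from deformed Nahm equations to number fields.

\section{Frobenius congruences over a number field}

We fix a number field $K$ and an integer $M\geq 1$ divisible by all the
primes which ramify in $K$, for instance $M=|D|$. We write
$R=\cO_K[1/M]$. This ring is \'etale over $\ZZ$. We denote by $v_p$ the
$p$-adic valuation, with $v_p(0)=\infty$, and by $\ZZ_{(p)}$ its valuation
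ring in $\QQ$. The set $\NN$ contains $0$.

\subsection{$s$--functions}

We will repeatedly use the lifting property of an \'etale ring map
$A\rightarrow B$:
\begin{enumerate}
\item[(E)] If $C$ is an $A$--algebra, separated and complete with respect
to an ideal $I$, then every $A$--algebra map $B\rightarrow C/I$ has a
unique lift to an $A$--algebra map $B\rightarrow C$.
\end{enumerate}
In particular, for a prime $p$ and $r\geq 1$ there is a unique ring map
$$\Frob_p:R\longrightarrow R/p^rR$$
such that $\Frob_p(a)\equiv a^p$ modulo $p$. If $p\nmid M$ it is induced
by the Frobenius automorphisms of the completions of $K$ above $p$. If
$p\mid M$ then $R/p^rR=0$ and all the congruences below are trivially
true.

\begin{definition}
A sequence $(a_n)_{n\geq 1}$ in $R$ is an $s$--sequence if
$$a_{pn}\equiv\Frob_p(a_n)\pmod{p^{s(v_p(n)+1)}R}$$
for all $n\geq 1$ and all primes $p$. In this case
$\sum_{n\geq1} a_nt^n/n^s$ is called an $s$--function.
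\end{definition}

For $M=|D|$ this is condition (\ref{intro}). Our construction will first
produce a slightly weaker congruence at $2$ and $3$. Let us write
$\delta_p=v_p(12)$, so that $\delta_2=2$, $\delta_3=1$ and $\delta_p=0$
for $p\geq 5$.

\begin{definition}
A sequence $(a_n)_{n\geq 1}$ in $R$ is a weak $3$--sequence if
$$a_{pn}\equiv\Frob_p(a_n)\pmod{p^{3(v_p(n)+1)-\delta_p}R}$$
for all $n\geq 1$ and all primes $p$.
\end{definition}

Both kinds of sequences form $\ZZ[1/M]$--modules.

\subsection{Diagonals}

A power series in $K[[t]]$ is {\em holonomic} if it is annihilated by a
nonzero linear differential operator with coefficients in $K[t]$.

\begin{definition}
A sequence $(a_n)_{n\geq 1}$ in $K$ is diagonal if there exist $e\geq 1$
and $G\in K[[t_1,\ldots,t_e]]$, algebraic over $K(t_1,\ldots,t_e)$, such
that $a_n$ is the coefficient of $(t_1\cdots t_e)^n$ in $G$ for all
$n\geq 1$.
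\end{definition}

\begin{theorem}{\rm (\cite{DL}, \cite{Lipshitz})}\label{diagonals}
If $(a_n)$ is diagonal then the series $G$ can be chosen to be rational,
and $\sum a_nt^n$ is holonomic.
\end{theorem}

It follows that $\sum a_nt^n/n^s$ is holonomic for any $s\geq 1$, and that
it has positive radius of convergence for every embedding of $K$ in $\CC$.

\begin{lemma}\label{closure}
Diagonal sequences form a $K$--vector space. If $(a_n)$ is diagonal then
so is $(a_{qn})$ for any integer $q\geq 1$.
\end{lemma}

\begin{proof}
The substitution $t_e\mapsto t_et_{e+1}$ does not change the diagonal. So
two sequences can be represented with the same number of variables, which
proves the first assertion. The average of
$G(\zeta_1t_1,\ldots,\zeta_et_e)$ over all $q$-th roots of unity $\zeta_i$
has the form $H(t_1^q,\ldots,t_e^q)$. The series $H$ is algebraic, has its
coefficients in $K$ and has diagonal $(a_{qn})$.
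\end{proof}

\section{Construction of holonomic $3$--functions}

Let $z=(z_1,\ldots,z_N)$ be a set of variables. We write
$\partial_i=\partial/\partial z_i$, $\theta_i=z_i\partial_i$,
$\theta=(\theta_1,\ldots,\theta_N)$ and $z^p=(z_1^p,\ldots,z_N^p)$.

\subsection{Preliminaries: binomial coefficients and \'etale algebras}

\subsubsection{A congruence for power series}

The next lemma is a form of the congruence of Jacobsthal and Kazandzidis
(\cite{Jacobsthal}, \cite{Kazandzidis}; see also \cite{Straub}). We
include a proof because we need all primes.

\begin{lemma}\label{jacobsthal}
Let $p$ be a prime, $\mu\in\NN$ and $a,b\in p^\mu\NN$. Then
$$\rho_p(a,b):=\binom{pa+pb}{pb}\Big/\binom{a+b}{b}
\;\in\; 1+p^{3\mu+3-\delta_p}\ZZ_{(p)}.$$
\end{lemma}

\begin{proof}
Write $\rho=\rho_p(a,b)$ and $q=p^{\mu+1}$. Let $I$ be the set of integers
$1\leq j\leq pb$ prime to $p$. Then $\rho=\prod_{j\in I}(1+pa/j)$, and so
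$\rho\equiv 1$ modulo $q$. Since $j\mapsto pb-j$ permutes $I$, we have
$$\rho^2=\prod_{j\in I}\left(1+\frac{p^2a(a+b)}{j(pb-j)}\right)
\equiv 1-p^2a(a+b)\sum_{j\in I}\frac{1}{j^2}\pmod{q^3}.$$
The set $I$ is a disjoint union of complete systems of units modulo $q$.
So the last sum is congruent modulo $q$ to a multiple of
$$\sum_{1\leq j\leq q,\; p\nmid j}j^2
=\frac{q(q+1)(2q+1)-pq(p^\mu+1)(2p^\mu+1)}{6}.$$
Therefore $v_p(\rho^2-1)\geq 3\mu+3-v_p(6)$.

If $p$ is odd then $\rho+1$ is a unit and we are done. If $p=2$ and
$\mu\geq 1$ then $\rho\equiv 1$ modulo $4$, so $v_2(\rho+1)=1$ and
$v_2(\rho-1)\geq 3\mu+1$. If $p=2$ and $\mu=0$ the assertion is just
$\rho\equiv 1$ modulo $2$.
\end{proof}

\begin{definition}
A series $\sum_{k\in\NN^N}u(k)z^k\in\ZZ[[z]]$ is admissible if
$$u(pk)\in u(k)\left(1+p^{3\mu+3-\delta_p}\ZZ_{(p)}\right)$$
for all primes $p$, all $\mu\in\NN$ and all $k\in p^\mu\NN^N$.
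\end{definition}

\begin{notation}\label{kernel}
For $n\geq 1$ we consider the integer-valued polynomials
$$S_n(X)=\binom{X+n-1}{n},\qquad T_n(X)=\binom{X+n-1}{n-1}.$$
We fix $\eta\in\{0,1\}$ and, for $k=(k_1,\ldots,k_N)$, we write
$$P_n(k)=S_n(k_1)^\eta\,\prod_{i=1}^N T_n(k_i)^3 ,$$
the first factor being omitted if $\eta=0$. Notice that $S_1=X$ and
$T_1=1$.
\end{notation}

\begin{proposition}\label{series}
Let $\sum u(k)z^k$ be admissible and put
$h_n(z)=\sum_k P_n(k)u(k)z^k$. Then for all $n\geq 1$ and all primes $p$
we have
$$h_{pn}(z)\equiv h_n(z^p)\pmod{p^{3(v_p(n)+1)-\delta_p}\ZZ[[z]]}.$$
\end{proposition}

\begin{proof}
Write $\nu=v_p(n)$ and $c(n,k)=P_n(k)u(k)$. The identity
$XT_n(X)=nS_n(X)$ gives
\begin{equation}\label{valuation}
v_p(T_n(j))\geq v_p(n)-v_p(j)\qquad\mbox{for all } n,j\geq 1.
\end{equation}
If some $k_i$ is prime to $p$, it follows that
$v_p(c(pn,k))\geq 3(\nu+1)$.

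It remains to compare $c(pn,pk)$ with $c(n,k)$ for $k\in\NN^N$. Let
$$\mu=\min\{\nu,v_p(k_1),\ldots,v_p(k_N)\}.$$
By (\ref{valuation}) we have $v_p(c(n,k))\geq 3(\nu-\mu)$. For $j\in\NN$,
$$S_n(j)=\frac{j}{n+j}\binom{n+j}{j},\qquad
T_n(j)=\frac{n}{n+j}\binom{n+j}{j},$$
and so $S_{pn}(pj)=\rho_p(n,j)S_n(j)$ and $T_{pn}(pj)=\rho_p(n,j)T_n(j)$.
Lemma \ref{jacobsthal} and the hypothesis on $u$ now give
$$c(pn,pk)\in c(n,k)\left(1+p^{3\mu+3-\delta_p}\ZZ_{(p)}\right).$$
Hence the valuation of $c(pn,pk)-c(n,k)$ is at least
$$3(\nu-\mu)+3\mu+3-\delta_p=3(\nu+1)-\delta_p,$$
as required.
\end{proof}

\subsubsection{Continuation from $z=0$ to $z=1$}\label{continuation}

Let $B$ be an \'etale $\ZZ[z]$--algebra satisfying the following
conditions:
\begin{enumerate}
\item[a)] $B/pB$ is an integral domain for every prime $p$.
\item[b)] There is a ring map $o:B\rightarrow\ZZ$ with $o(z_i)=0$ for all
$i$.
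\item[c)] There is a ring map $\ev:B\rightarrow R$ with $\ev(z_i)=1$ for
all $i$.
\end{enumerate}
By (E) the map $o$ lifts to a $\ZZ[z]$--algebra map
$\iota:B\rightarrow\ZZ[[z]]$, the expansion at $o$. The derivations
$\partial_i$ extend uniquely to $B$, and $\iota$ commutes with them. Since
$B$ is flat over $\ZZ$, it is a subring of $B\otimes\QQ$.

\begin{lemma}\label{euler}
If $P\in\QQ[k_1,\ldots,k_N]$ takes integer values on $\NN^N$, then
$P(\theta)B\subset B$.
\end{lemma}

\begin{proof}
Let $w=(w_1,\ldots,w_N)$ be new variables. By (E) there is a unique ring
map $\tau:B\rightarrow B[[w]]$ which sends $z_i$ to $z_i+w_i$ and is the
identity modulo $w$. The Taylor series has the same properties as a map to
$(B\otimes\QQ)[[w]]$. By uniqueness,
$$\tau(b)=\sum_{\gamma\in\NN^N}
\frac{\partial^\gamma b}{\gamma!}\,w^\gamma .$$
So the operators $\partial^\gamma/\gamma!$ preserve $B$. Finally,
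$P(\theta)$ is a $\ZZ$--linear combination of the operators
$\prod_i\binom{\theta_i}{\gamma_i}=z^\gamma\partial^\gamma/\gamma!$.
\end{proof}

\begin{lemma}\label{transfer}
Let $p$ be a prime, $r\geq 1$ and $b,b'\in B$. If
$\iota(b')(z)\equiv\iota(b)(z^p)$ modulo $p^r\ZZ[[z]]$, then
$\ev(b')\equiv\Frob_p(\ev(b))$ modulo $p^rR$.
\end{lemma}

\begin{proof}
The map $o$ defines an $\FF_p$--point of the \'etale
$\FF_p[z]$--algebra $B/pB$, and the reduction
$B/pB\rightarrow\FF_p[[z]]$ of $\iota$ is the completion map at that
point. It is injective by Krull's intersection theorem, because $B/pB$ is
a Noetherian domain. Thus if $\iota(c)\in p^r\ZZ[[z]]$ we can write
$c=pc_1$, and then $\iota(c_1)\in p^{r-1}\ZZ[[z]]$. By induction on $r$,
the induced map
$$\overline{\iota}:B/p^rB\longrightarrow(\ZZ/p^r\ZZ)[[z]]$$
is injective.

By (E) there is a ring map $\varphi:B\rightarrow B/p^rB$ such that
$\varphi(z_i)=z_i^p$ and $\varphi(c)\equiv c^p$ modulo $p$ for all
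$c\in B$. The two ring maps
$$c\mapsto\overline{\iota}(\varphi(c))\qquad\mbox{and}\qquad
c\mapsto\iota(c)(z^p)$$
from $B$ to $(\ZZ/p^r\ZZ)[[z]]$ agree on $\ZZ[z]$ and agree modulo $p$. By
(E) they are equal. So the hypothesis and the injectivity of
$\overline{\iota}$ give $b'=\varphi(b)$ in $B/p^rB$.

In the same way, the maps $\ev\circ\,\varphi$ and $\Frob_p\circ\ev$ from
$B$ to $R/p^rR$ send each $z_i$ to $1$ and agree modulo $p$. They are
therefore equal, and the lemma follows.
\end{proof}

\begin{proposition}\label{construction}
Let $U\in B$ be such that $\iota(U)$ is admissible and let $P_n$ be as in
Notation \ref{kernel}. Then
$$a_n=\ev(P_n(\theta)U),\qquad n\geq 1,$$
is a diagonal weak $3$--sequence in $R$, with
$a_1=\ev(\theta_1^\eta U)$.
\end{proposition}

\begin{proof}
By Lemma \ref{euler} the element $b_n=P_n(\theta)U$ belongs to $B$, and
$\iota(b_n)$ is the series $h_n$ of Proposition \ref{series}. That
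proposition and Lemma \ref{transfer}, applied to $b=b_n$ and $b'=b_{pn}$,
show that $(a_n)$ is a weak $3$--sequence. The value of $a_1$ is clear.

Let us prove that $(a_n)$ is diagonal. Applying $\ev$ to the coefficients
of the map $\tau$ of Lemma \ref{euler} we get a ring map
$$B\longrightarrow R[[w]]=R[[z_1-1,\ldots,z_N-1]]$$
which commutes with the $\theta_i$. Let $\widehat U(z)$ be the image of
$U$. Then $a_n$ is the value of $P_n(\theta)\widehat U$ at
$z=(1,\ldots,1)$. The series $\widehat U$ is algebraic over $\QQ(z)$,
because $B\otimes_{\ZZ[z]}\QQ(z)$ is finite over $\QQ(z)$.

On $K[[z_1-1,\ldots,z_N-1]]$ the substitution $z_i\mapsto z_i/(1-t)$ is
given by the operator $(1-t)^{-\theta_i}=\exp(-\theta_i\log(1-t))$.
Moreover
$$(1-t)^{-X}=1+\sum_{n\geq 1}S_n(X)t^n,\qquad
\frac{t}{1-t}\,(1-t)^{-X}=\sum_{n\geq 1}T_n(X)t^n .$$
Take variables $t_{ij}$, for $1\leq i\leq N$ and $1\leq j\leq 3$, and one
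more variable $t_0$ if $\eta=1$. Put $y_i=\prod_{j=1}^3(1-t_{ij})^{-1}$
and
$$G=\widehat U\left((1-t_0)^{-\eta}y_1,y_2,\ldots,y_N\right)
\prod_{i,j}\frac{t_{ij}}{1-t_{ij}} .$$
By the two identities above, $a_n$ is the coefficient of
$(t_0^\eta\prod_{i,j}t_{ij})^n$ in $G$. The $N$ rational functions
substituted in $\widehat U$ are algebraically independent, so a nonzero
polynomial equation for $\widehat U$ remains nonzero after the
substitution. Hence $G$ is algebraic.
\end{proof}

\subsection{The case of a trinomial}

In this Subsection $N=1$ and $d\geq 3$ is odd. We take $K=\QQ(\beta)$,
where $\beta^d-\beta+1=0$, and $M=d^d-(d-1)^{d-1}$, which is the absolute
value of the discriminant of this equation. Since $-\beta$ is a root of
$X^d-X-1$, the field $K$ has degree $d$ and its Galois closure has group
$S_d$ (\cite{Selmer}, \cite{Osada}). Let us consider the derivation
$$\vartheta=\frac{1}{d}\,X(X-1)\left((d-1)X+1\right)
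\frac{\partial}{\partial X}$$
of $\QQ[X]$ and the polynomials $Q_n=T_n(\vartheta)^3(X)$.

\begin{proposition}\label{trinomial}
Let $u=\beta/(d-(d-1)\beta)$. Then $K=\QQ(u)$, and $a_n=Q_n(u)$ is a
diagonal weak $3$--sequence in $R$ with $a_1=u$. In particular
$(12a_n)$ is a $3$--sequence.
\end{proposition}

\begin{proof}
The equality $K=\QQ(u)$ follows from $\beta=du/(1+(d-1)u)$. Write
$J=1-dzy^{d-1}$ and
$$B=\ZZ[z,y,1/J]/(y-1-zy^d).$$
This is an \'etale $\ZZ[z]$--algebra by the Jacobian criterion. The
element $y$ is a unit in $B$, and we have $z=(y-1)/y^d$ and
$J=(d-(d-1)y)/y$. So $B$ is the localization of $\ZZ[y]$ at
$y(d-(d-1)y)$, a polynomial which takes the value $1$ at $y=1$. This gives
conditions a) and b) of \ref{continuation}, with $o(y)=1$. The number
$\beta$ is a unit of $\cO_K$ and the norm of $d-(d-1)\beta$ is $M$. So c)
holds with $\ev(y)=\beta$.

Let $U=1/J$. Since $x=y-1$ satisfies $x=z(1+x)^d$, Lagrange's formula
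gives
$$\iota(U)=\sum_{k\geq 0}\binom{dk}{k}z^k,$$
which is admissible by Lemma \ref{jacobsthal}. From $\theta y=(y-1)U$ we
get $d\,\theta U=U(U-1)((d-1)U+1)$, and therefore
$T_n(\theta)^3U=Q_n(U)$. As $\ev(U)=u$, it is enough to apply Proposition
\ref{construction} with $\eta=0$.
\end{proof}

For $d=3$ this is the example of the Introduction.

\subsection{The case of an arbitrary number field}

We return to any number field $K$, with $R=\cO_K[1/M]$ as in Section 2.
Our aim is to prove

\begin{theorem}\label{main}
For every $\alpha\in R$ there exists a sequence $(a_n)_{n\geq 1}$ in $R$
such that:
\begin{enumerate}
\item[i)] $a_1=\alpha$.
\item[ii)] $a_{mp^r}\equiv\Frob_p(a_{mp^{r-1}})$ modulo $p^{3r}R$, for all
$m,r\geq 1$ and all primes $p\nmid M$.
\item[iii)] $\sum a_nt^n$ is the diagonal of a rational power series with
coefficients in $K$.
\end{enumerate}
In particular $\sum a_nt^n/n^s$ is a holonomic $s$--function for
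$s=1,2,3$.
\end{theorem}

The proof has three steps. We deform a system of equations for $R$ by
giving each monomial its own parameter, which produces an admissible
$\Gamma$--series. We then add one equation in order to prescribe $a_1$.
Finally we correct the congruences at $2$ and $3$.

\subsubsection{The $\Gamma$--series of a polynomial system}

Let $x=(x_1,\ldots,x_m)$ and let $I_1,\ldots,I_m$ be a partition of
$\{1,\ldots,N\}$. For each $1\leq i\leq N$ choose a sign
$\epsilon_i=\pm1$ and an exponent $e_i\in\NN^m$. The exponents need not be
distinct. We assume that each $I_l$ contains an index $i$ with $e_i=0$.
Let us write
\begin{equation}\label{system}
\Phi_l(z,x)=\sum_{i\in I_l}\epsilon_iz_ix^{e_i},\qquad
J=\det\left(\frac{\partial(x_l-\Phi_l)}{\partial x_j}\right)_{l,j}
\end{equation}
and
$$B=\ZZ[z,x,1/J]/(x_1-\Phi_1,\ldots,x_m-\Phi_m).$$

We will use Good's form of the Lagrange inversion formula (\cite{Good},
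see also \cite{Gessel2}). Let $\Psi_1,\ldots,\Psi_m$ be polynomials in $x$
and let $x(\lambda)$ be the power series solution of the equations
$x_l=\lambda_l\Psi_l(x)$. The formula says that, for $\gamma\in\NN^m$, the
coefficient of $\lambda^\gamma$ in
$$\det\left(\frac{\partial(x_l-\lambda_l\Psi_l)}{\partial x_j}
\right)^{-1}\Bigg|_{x=x(\lambda)}$$
equals the coefficient of $x^\gamma$ in
$\Psi_1^{\gamma_1}\cdots\Psi_m^{\gamma_m}$.

\begin{proposition}\label{gamma}
The $\ZZ[z]$--algebra $B$ is \'etale and satisfies conditions a) and b) of
\ref{continuation}, with $o(x_l)=0$ for all $l$. The series $\iota(1/J)$
is admissible.
\end{proposition}

\begin{proof}
The algebra is \'etale by the Jacobian criterion. At $z=0$, $x=0$ the
equations hold and $J=1$, which gives b). In the $l$-th equation we can
solve for a variable $z_i$ with $i\in I_l$ and $e_i=0$, and this variable
occurs in no other equation. So $B$ is the localization at $J$ of a
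polynomial ring over $\ZZ$. Since $o(J)=1$, the element $J$ is nonzero
modulo every prime. This proves a).

We apply Good's formula to $\Psi_l=\Phi_l$, with coefficients in $\QQ[z]$.
We can put $\lambda_1=\cdots=\lambda_m=1$, because each $\Phi_l$ is
homogeneous of degree one in $z$. Let us write
$|k|_l=\sum_{i\in I_l}k_i$ and
$$L=\Big\{k\in\ZZ^N\;:\;\sum_{i=1}^Nk_ie_i=(|k|_1,\ldots,|k|_m)\Big\}.$$
The multinomial theorem gives
\begin{equation}\label{gammaseries}
\iota(1/J)=\sum_{k\in L\cap\NN^N}
\epsilon_1^{k_1}\cdots\epsilon_N^{k_N}\,
\frac{|k|_1!\cdots|k|_m!}{k_1!\cdots k_N!}\,z^k .
\end{equation}

Let $k\in p^\mu\NN^N$. We have $k\in L$ if and only if $pk\in L$, so we
can assume $k\in L$. The quotient of factorials in (\ref{gammaseries}) is
a product of binomial coefficients $\binom{a+b}{b}$, where $a$ and $b$ are
sums of some of the $k_i$. By Lemma \ref{jacobsthal}, replacing $k$ by
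$pk$ multiplies it by an element of $1+p^{3\mu+3-\delta_p}\ZZ_{(p)}$. The
sign can only change if $p=2$ and $\mu=0$. In that case
$p^{3\mu+3-\delta_p}=2$, and $-1\in 1+2\ZZ_{(2)}$.
\end{proof}

\subsubsection{Choice of the first coefficient}

\begin{proposition}\label{weak}
Every element of $R$ is the first term of a diagonal weak $3$--sequence in
$R$.
\end{proposition}

\begin{proof}
Every \'etale algebra has a presentation with as many equations as
generators and with invertible Jacobian determinant
\cite[Tag 00U9]{Stacks}. So we can write
$$R=\ZZ[x_1,\ldots,x_m]/(f_1,\ldots,f_m),$$
in such a way that $\Delta=\det(\partial f_l/\partial x_j)(\xi)$ is a unit
in $R$. Here $\xi\in R^m$ is the class of $x$. The elements
$g(\xi)/\Delta$, where $g$ runs over the monomials in $x_1,\ldots,x_m$,
generate $R$ as an abelian group. By Lemma \ref{closure} it is enough to
treat one such element.

We write each $x_l-f_l$ as a sum of monomials with coefficients $\pm1$,
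repeating a monomial as many times as needed. Adding $1-1$, we can assume
that the constant monomial occurs. We multiply all the terms of these $m$
sums by distinct variables $z_5,\ldots,z_N$. This gives polynomials
$\Phi_1,\ldots,\Phi_m$ such that
$$x_l-\Phi_l(1,\ldots,1,x)=f_l(x).$$
We add one unknown $x_{m+1}$ and the polynomial
$$\Phi_{m+1}=(z_1-z_2)\,g\,x_{m+1}+z_3-z_4 .$$

The system $\Phi_1,\ldots,\Phi_{m+1}$ has the form (\ref{system}). Let $B$
and $J$ be the corresponding algebra and determinant. The first $m$
equations do not involve $x_{m+1}$, so
$$J=J_0\cdot\left(1-(z_1-z_2)g\right),$$
where $J_0$ is the determinant associated with $\Phi_1,\ldots,\Phi_m$. At
$z=(1,\ldots,1)$ the point $(\xi,0)$ is a solution of the system, and
there $J=J_0=\Delta$. So this point defines a map $\ev:B\rightarrow R$ as
in condition c).

By Proposition \ref{gamma} we can apply Proposition \ref{construction} to
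$U=1/J$ with $\eta=1$. We obtain a diagonal weak $3$--sequence with
$a_1=\ev(\theta_1U)$. The variable $z_1$ does not occur in the first $m$
equations, and $J_0$ is a unit in $B$. Differentiating these equations we
get $\partial_1x_l=0$ for $l\leq m$. Hence $\partial_1g=\partial_1J_0=0$
in $B$, and
$$\theta_1U=\frac{z_1\,g}{J_0\,\left(1-(z_1-z_2)g\right)^2}.$$
Therefore $a_1=g(\xi)/\Delta$.
\end{proof}

\begin{proof}(\textbf{Theorem \ref{main}})
Let $\Lambda\subset R$ be the set of first terms of diagonal
$3$--sequences in $R$. It is a subgroup by Lemma \ref{closure}. By Theorem
\ref{diagonals} we only need to show that $\Lambda=R$.

Let $\alpha\in R$ and let $(a_n)$ be a diagonal weak $3$--sequence with
$a_1=\alpha$, given by Proposition \ref{weak}. The sequences
$$(12\,a_n),\qquad(4\,a_{3n}),\qquad(3\,a_{2n})$$
are diagonal by Lemma \ref{closure}, and they are $3$--sequences. This is
clear at the primes $p\geq 5$. For $p\in\{2,3\}$, in each of the three
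cases either the sequence has been multiplied by $p^{\delta_p}$, or the
index has been multiplied by $p$. The second operation raises the exponent
in the modulus by $3$, which is greater than $\delta_p$.

The first sequence shows that $12R\subset\Lambda$. The other two have
first terms
$$4a_3\equiv\alpha^3\pmod{3R},\qquad 3a_2\equiv\alpha^2\pmod{2R}.$$
The ring $R/pR$ is zero or a product of finite fields, so the $p$-th power
map is surjective on it. Since $\alpha$ is arbitrary, we get
$\Lambda+3R=\Lambda+2R=R$. Thus multiplication by $12$ on $R/\Lambda$ is
both zero and surjective, and $\Lambda=R$.
\end{proof}

\subsubsection{Holonomic bases}

Let $\omega_1,\ldots,\omega_d$ be a basis of $R$ over $\ZZ[1/M]$ and let
$(a^{(i)}_n)$ be a sequence given by Theorem \ref{main} for
$\alpha=\omega_i$. These sequences provide a basis of $s$--functions,
which for abelian fields is obtained in \cite[Th. 12]{SVW}. So, for
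$s\leq 3$, the conditions (\ref{intro}) can be stated without any
reference to primes.

\begin{corollary}\label{basis}
Let $s\in\{1,2,3\}$ and consider the holonomic series
$L_i(t)=\sum_{n\geq 1}a^{(i)}_nt^n/n^s$. A series $V\in tK[[t]]$ is an
$s$--function if and only if
$$V(t)=\sum_{e\geq 1}\sum_{i=1}^d c_{i,e}\,L_i(t^e)
\qquad\mbox{with } c_{i,e}\in\ZZ[1/M].$$
The numbers $c_{i,e}$ are uniquely determined by $V$.
\end{corollary}

\begin{proof}
The series $L_i(t^e)$ corresponds to the sequence
$b_n=e^sa^{(i)}_{n/e}$, where $b_n=0$ if $e\nmid n$. Let us check that it
is an $s$--sequence. If $e\mid n$ the congruence between $b_{pn}$ and
$\Frob_p(b_n)$ follows from the one for $a^{(i)}$. If $e\mid pn$ and
$e\nmid n$ then $v_p(e)=v_p(n)+1$, and the factor $e^s$ gives the
congruence. Otherwise both terms are zero. So every sum as in the
statement is an $s$--function.

Conversely, let $(b_n)$ be an $s$--sequence with $b_n=0$ for $n<e$. The
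congruences at the primes dividing $e$ give $b_e\in e^sR$. So
$b_e=e^s\sum_ic_{i,e}\omega_i$ for unique $c_{i,e}\in\ZZ[1/M]$. We
subtract $\sum_ic_{i,e}L_i(t^e)$ and conclude by induction on $e$.
\end{proof}

\begin{corollary}
There is a holonomic series $\sum_{n\geq1} b_nt^n\in\ZZ[1/M][[t]]$ such
that, for all primes $p\nmid M$ and all $r\geq 1$, the coefficient
$b_{p^r}$ is congruent modulo $p^3$ to the number of ring maps
$\cO_K\rightarrow\FF_{p^r}$.
\end{corollary}

\begin{proof}
Let $b_n$ be the trace of the $\ZZ[1/M]$--linear endomorphism $A_n$ of $R$
defined by $A_n(\omega_i)=a^{(i)}_n$. The series $\sum b_nt^n$ is a linear
combination of conjugates of the series $\sum a^{(i)}_nt^n$, so it is
holonomic. Since $A_1$ is the identity, $A_{p^r}$ is congruent modulo
$p^3$ to the $r$-th power of the Frobenius automorphism of
$R\otimes\ZZ_p$. By the normal basis theorem, a prime above $p$ of residue
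degree $f$ contributes $f$ to the trace of this power if $f\mid r$, and
$0$ otherwise. That is also the number of embeddings of its residue field
in $\FF_{p^r}$.
\end{proof}

The table below records, for $M=|D|$, whether every $\alpha\in R$ is the
first term of an $s$--sequence whose generating series $\sum a_nt^n$ is of
a given kind.

\begin{center}
\begin{tabular}{||l|l|c|c|c||}
\hline
Field & Series & $s=1$ & $s=2,3$ & $s\geq 4$\\
\hline
abelian & rational & yes & yes \cite{SVW} & yes \cite{SVW}\\
\hline
non-abelian & rational & yes & no \cite{Muller1} & no \cite{Muller1}\\
\hline
non-abelian & holonomic & yes & yes (Th. \ref{main}) & ?\\
\hline
\end{tabular}
\end{center}

\begin{remark}
The limitation to $s\leq 3$ comes only from Lemma \ref{jacobsthal}. The
terms with $k\notin p\NN^N$ in Proposition \ref{series} can be made
divisible by any fixed power of $p$ by raising the exponent of $T_n$, and
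Lemma \ref{transfer} holds for every modulus. We do not know whether
Theorem \ref{main} remains true for $s\geq 4$, nor whether for $s=3$ the
series $\sum a_nt^n$ can always be chosen algebraic.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Jacobsthal} V. Brun, J. O. Stubban, J. E. Fjeldstad, R. Tambs
Lyche, K. E. Aubert, W. Ljunggren and E. Jacobsthal, {\em On the
divisibility of the difference between two binomial coefficients}. Den
11te Skandinaviske Matematikerkongress, Trondheim (1949), 42--54.

\bibitem{Coster} M. J. Coster, {\em Supercongruences}. Ph.D. thesis,
Universiteit Leiden, 1988.

\bibitem{DL} J. Denef and L. Lipshitz, {\em Algebraic power series and
diagonals}. J. Number Theory 26 (1987), 46--67.

\bibitem{Dwork} B. Dwork, {\em $p$-adic cycles}. Publ. Math. IH\'ES 37
(1969), 27--115.

\bibitem{GSWZ} S. Garoufalidis, P. Scholze, C. Wheeler and D. Zagier,
{\em The Habiro ring of a number field}. arXiv:2412.04241.

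\bibitem{GZK} I. M. Gelfand, A. V. Zelevinsky and M. M. Kapranov,
{\em Hypergeometric functions and toral manifolds}. Funct. Anal. Appl. 23
(1989), 94--106.

\bibitem{Gessel1} I. M. Gessel, {\em Some congruences for Ap\'ery
numbers}. J. Number Theory 14 (1982), 362--368.

\bibitem{Gessel2} I. M. Gessel, {\em A combinatorial proof of the
multivariable Lagrange inversion formula}. J. Combin. Theory Ser. A 45
(1987), 178--195.

\bibitem{Good} I. J. Good, {\em Generalizations to several variables of
Lagrange's expansion, with applications to stochastic processes}. Proc.
Cambridge Philos. Soc. 56 (1960), 367--380.

\bibitem{Kazandzidis} G. S. Kazandzidis, {\em Congruences on the binomial
coefficients}. Bull. Soc. Math. Gr\`ece (N.S.) 9 (1968), 1--12.

\bibitem{KSV} M. Kontsevich, A. Schwarz and V. Vologodsky,
{\em Integrality of instanton numbers and $p$-adic B-model}. Phys. Lett. B
637 (2006), 97--101.

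\bibitem{Lipshitz} L. Lipshitz, {\em The diagonal of a $D$-finite power
series is $D$-finite}. J. Algebra 113 (1988), 373--378.

\bibitem{Muller1} L. F. M\"uller, {\em Rational $2$-functions are
abelian}. Preprint, 2020.

\bibitem{Muller2} L. F. M\"uller, {\em Wolstenholme type congruences and
framing of rational $2$-functions}. arXiv:2104.10754.

\bibitem{Osada} H. Osada, {\em The Galois groups of the polynomials
$X^n+aX^l+b$}. J. Number Theory 25 (1987), 230--238.

\bibitem{OSS} R. Osburn, B. Sahu and A. Straub, {\em Supercongruences for
sporadic sequences}. Proc. Edinb. Math. Soc. 59 (2016), 503--518.

\bibitem{SVW} A. Schwarz, V. Vologodsky and J. Walcher, {\em Integrality
of framing and geometric origin of $2$-functions}. arXiv:1702.07135.

\bibitem{Selmer} E. S. Selmer, {\em On the irreducibility of certain
trinomials}. Math. Scand. 4 (1956), 287--302.

\bibitem{Stacks} The Stacks project authors, {\em The Stacks project}.

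\bibitem{Straub} A. Straub, {\em Multivariate Ap\'ery numbers and
supercongruences of rational functions}. Algebra Number Theory 8 (2014),
1985--2008.

\bibitem{Sturmfels} B. Sturmfels, {\em Solving algebraic equations in
terms of $A$-hypergeometric series}. Discrete Math. 210 (2000), 171--181.

\bibitem{Walcher} J. Walcher, {\em On the arithmetic of D-brane
superpotentials. Lines and conics on the mirror quintic}. Commun. Number
Theory Phys. 6 (2012), 279--337.

\end{thebibliography}

\end{document}
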